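\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\pa}{\partial}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\F}{{\cal F}}
\newcommand{\C}{{\cal C}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\str}{{\rm str}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf SUPERSYMMETRIC AFFINE TODA FIELD THEORIES:}\\[2mm]
{\large\bf THE COMPLETE SET OF QUANTUM CURRENTS}\\[1cm]
{\bf ABSTRACT}
\end{center}
\begin{quote}
We determine the local conserved charges of the affine Toda theories with
purely fermionic simple roots, including the twisted models and
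$D^{(1)}(2,1;\alpha)$. We prove that every classical charge has a quantum
extension, polynomial in the coupling constant, which is conserved and
nontrivial at every value of the coupling. At generic coupling there are no
other charges, and those of integer spin commute. In particular the
$B^{(1)}(1,1)$ model has one quantum supercurrent of each odd spin. The proof
uses a superspace BRST complex for the affine superalgebra, in which
supersymmetry forbids all anomalies.
\end{quote}
\vspace{5mm}

In a massive two-dimensional theory, local conserved charges of higher spin
force the scattering to be elastic and factorized \cite{zam}. For the bosonic
affine Toda theories these charges are well understood. Classically their spins
are the exponents of the affine algebra \cite{DS}. Feigin and Frenkel
identified them with cohomology classes of its nilpotent subalgebra and used a
quantum group resolution to show that they survive quantization
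\cite{FF1,FF2}.

Affine superalgebras with purely fermionic simple roots give Toda theories with
$N=1$ supersymmetry \cite{ols,class}, whose classical charges follow from a Lax
operator in superspace \cite{IK}. The quantum currents have been found one spin
at a time. Penati and Zanon constructed a spin-3 current of the $B^{(1)}(1,1)$
model to all orders in the coupling, and pointed to the pattern $s=1,3$ mod $4$
\cite{PZ}. Low spins in the untwisted series were studied in Ref.~\cite{GPZ},
and Evans and Madsen found two charges of spin 1 and two of spin 3 for
$D^{(1)}(2,1;\alpha)$ \cite{EM}. Recently Tanabe reached spin 5 for $B(1,1)$
and $B(2,2)$ by imposing commutativity with the spin-3 charge \cite{tan}.
Quantum monodromy matrices were constructed in Ref.~\cite{KZ}. These works
neither prove that the local quantum charges exist in all the expected spins
nor classify them.

In this paper we do both, for all the supersymmetric models. We first classify
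the classical charges and then show that each of them can be quantized. The
cohomological strategy, including the use of a diagram symmetry to separate the
charges from their possible obstructions, is that of Refs.~\cite{FF1,FF2}. Two
things change. The relevant centralizer is no longer abelian, so its cohomology
has to be computed anew. Moreover we replace the quantum group resolution by a
reduced BRST complex in superspace. This complex is known for
finite-dimensional superalgebras \cite{BRST}, and we show that it also makes
sense for the affine ones.

We need only the holomorphic coordinates $Z=(z,\theta)$, normalized so that
\begin{equation}
D=\pa_\theta+\theta\pa ,\qquad D^2=\pa ,\qquad
\oint dZ=\oint\frac{dz}{2\pi i}\int d\theta .
\end{equation}
The action is
\begin{equation}
S=\frac1{\beta^2}\int d^2z\,d^2\theta\,\Big[D\Phi\cdot\bar D\Phi+
\sum_i q_i\,e^{\alpha_i\cdot\Phi}\Big],\qquad q_i\neq0 ,
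\label{action}
\end{equation}
where $\Phi$ takes values in the complex span $\fh$ of the roots $\alpha_i$.
The fermionic root systems \cite{class} are of three kinds. Let $\ell\ge2$ and
$\epsilon_j\cdot\epsilon_k=(-1)^k\delta_{jk}$.
\begin{itemize}
\item A {\em cycle} has the roots $\epsilon_{k+1}-\epsilon_k$,
$k\in\mathbb Z_{2\ell}$, taken modulo the null vector $\sum_k(-1)^k\epsilon_k$.
\item A {\em chain} has the roots $\epsilon_{k+1}-\epsilon_k$, $0\le k<\ell$.
Each end vector, $\epsilon_0$ or $\epsilon_\ell$, is either set to zero or
taken with both signs. In the second case we call that end a fork. A single
fork is placed at $0$.
\item The {\em exceptional} system has four null roots with zero sum and
$\alpha_1\cdot\alpha_2=\alpha$, $\alpha_1\cdot\alpha_3=1$,
$\alpha_2\cdot\alpha_3=-1-\alpha$, where $\alpha\neq0,-1$.
\end{itemize}
The model of Ref.~\cite{PZ} is the chain with $\ell=2$ and one fork, with
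$\epsilon_0=(1,0)$ and $\epsilon_1=(0,-i)$.

As in Refs.~\cite{FF1,PZ}, quantum conservation is defined by massless
perturbation theory, with normal ordered exponentials and the chiral propagator
\begin{equation}
\langle a\cdot\Phi(Z_1)\;b\cdot\Phi(Z_2)\rangle=
\hbar\,a\cdot b\,\log(z_1-z_2-\theta_1\theta_2),\qquad
\hbar\equiv-\frac{\beta^2}{4\pi}.
\label{prop}
\end{equation}
We allow any complex $\hbar$. Let $\F$ be the space of normal ordered
polynomials in the $D^k\Phi$, $k\geq1$. Put $V_i=e^{\alpha_i\cdot\Phi}$ and
$\F_i=\F V_i$, and grade these spaces by $\Delta(D^k\Phi)=k/2$,
$\Delta(V_i)=1/2$. The contribution of the $i$-th exponential to the
$\bar D$-derivative of a field is proportional to its image under
\begin{equation}
Q_i=\frac1\hbar\oint dZ\,V_i(Z):\ \F\to\F_i ,\qquad Q_i\,D\Phi=\alpha_iV_i .
\end{equation}
The operator $Q_i$ includes all Wick contractions. It is polynomial in $\hbar$,
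preserves $\Delta$ and anticommutes with $D$. A {\em conserved charge of spin
$s$} is the integral $\oint dz\,P$ of a density $P\in\F$, defined modulo
$\pa\F$, with $\Delta(P)=s+1$ and
\begin{equation}
Q_iP=\pa(X_iV_i),\qquad X_i\in\F ,\qquad\mbox{for all } i .
\label{cons}
\end{equation}
A supercurrent $J$ obeys $\bar DJ+D\bar J=0$ when $Q_iJ\in D\F_i$ for all $i$.
It gives the density $P=DJ$, which is trivial only if $J\in D\F$. Thus
eq.~(\ref{cons}) includes all the currents considered in Ref.~\cite{PZ}, with
the same meaning of $s$.

Let $N_s$ be the number of times that $s$ occurs in the relevant row of
Table~1. We will prove the following.

\begin{quote}\em
(i) For each $s>0$ there are $N_s$ densities of spin $s$, polynomial in
$\hbar$, which satisfy eq.~(\ref{cons}) and are linearly independent modulo
$\pa\F$ at every complex value of $\hbar$.

(ii) They span all conserved charges of spin $s$ at $\hbar=0$ and at all but
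finitely many other values of $\hbar$. If $\hbar$ is transcendental over
$\mathbb Q$ (over $\mathbb Q(\alpha)$ in the exceptional case), they do so for
all $s$ at once.

(iii) The charges of integer spin in (i) commute with all the charges in (i).
Their densities are $DJ^{(s)}$, with $J^{(s)}$ a conserved supercurrent.
\end{quote}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|l|}\hline
roots & $\ell$ & superalgebra & spins \\ \hline
cycle & $n+1$ & $A^{(1)}(n,n)$ & $\frac12$ twice; integers not divisible by $n+1$\\
no fork & $2n$ & $D^{(2)}(n,n)$ & $\frac12$; odd integers\\
no fork & $2n+1$ & $A^{(4)}(2n,2n)$ & $\frac12$; odd integers not divisible by $2n+1$\\
one fork & $2n$ & $B^{(1)}(n,n)$ & $\frac12$; odd integers\\
one fork & $2n+1$ & $A^{(2)}(2n+1,2n)$ & $\frac12$; odd integers\\
two forks & $2n$ & $D^{(1)}(n+1,n)$ & $\frac12$; odd integers; $n,3n,5n,\dots$\\
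two forks & $2n+1$ & $A^{(2)}(2n+1,2n+1)$ & $\frac12$; odd integers; $n+\frac12$\\
exceptional & & $D^{(1)}(2,1;\alpha)$ & $\frac12$; odd integers twice\\ \hline
\end{tabular}
\caption{Positive spins of the conserved charges ($n\ge1$).}
\end{table}

We begin with a matrix realization of the superalgebras. Take vectors $v_k$,
$k\in\mathbb Z$, of degree $k$ and parity $k$ mod $2$. For a fork at $0$ (at
$\ell$) add vectors $w_k$ of degree $k\equiv0$ ($k\equiv\ell$) mod $2\ell$. Let
$t$ raise all indices by $2\ell$, and define
\begin{equation}
pv_k=v_{k-1},\qquad \eta v_k=(-1)^kv_k,\qquad pw_k=\eta w_k=0 .
\end{equation}
All powers $p^k$, $k\in\mathbb Z$, are understood to vanish on the $w$'s. We
introduce the bilinear form whose nonzero entries are
\begin{equation}
\langle v_k,v_{-k}\rangle=-\langle w_k,w_{-k}\rangle=(-1)^{k(k-1)/2}.
\end{equation}
The adjoint, defined by
$\langle xu,u'\rangle=(-1)^{|x||u|}\langle u,x^*u'\rangle$, satisfies
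\begin{equation}
(p^k)^*=(-1)^{k(k+1)/2}p^k,\qquad (\eta p^k)^*=(-1)^{k(k-1)/2}\eta p^k,
\qquad t^*=(-1)^\ell t .
\label{adj}
\end{equation}
For a chain, $\fg_k$ consists of the operators of degree $k$ which commute with
$t$ and are skew, $x^*=-x$. For a cycle we drop the skewness condition, and in
degree zero only we take supertraceless operators modulo the identity. The
supertrace is taken over $\mathbb C[t,t^{-1}]$. A suitable multiple of the
constant term of $\str(xy)$ is a nondegenerate invariant form $(x,y)$ on
$\fg=\bigoplus_k\fg_k$ which extends the scalar product on $\fg_0=\fh$.

In a cycle $v_k$ has $\fh$-weight $\epsilon_k$. In a chain $v_{\pm k}$ has
weight $\pm\epsilon_k$ for $0<k<\ell$. At a fork the vectors $v_k\pm w_k$ have
weights $\pm\epsilon_k$, and at an unforked end $v_k$ has weight zero. In the
exceptional case $\fg$ is the loop algebra of $D(2,1;\alpha)$ in the principal
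grading, the loop variable $t$ has degree $2\ell=4$, and we put $\str=0$. In
every case $\fg_1$ and $\fg_{-1}$ have bases $e_i$ and $f_i$ with
\begin{equation}
[h,e_i]=(\alpha_i\cdot h)e_i,\quad [h,f_i]=-(\alpha_i\cdot h)f_i,\quad
[e_i,f_j]=\delta_{ij}\alpha_i,\quad p=\sum_if_i .
\label{chev}
\end{equation}
All brackets are graded. A subscript $+$ denotes the part of positive degree,
and $\fn=\fg_+$.

The charges are governed by the kernel $\fa$ of $\ad p^2=(\ad p)^2$. An
operator commuting with $p^2$ preserves the span of the $v$'s and that of the
$w$'s. On the former it is a combination of the $p^k$ and $\eta p^k$. Write
$H_j=\eta p^{-2j}$ and $Z_j=p^{-2j}$. For a cycle $\fa_+$ has the basis
$H_j,Z_j$ $(j\ge1)$ and $y_k^\pm=\frac12(1\pm\eta)p^{-2k-1}$ $(k\ge0)$, with
nonzero brackets
\begin{equation}
[H_j,y_k^\pm]=\pm2y^\pm_{k+j},\qquad [y_k^+,y_l^-]=Z_{k+l+1}.
\label{cyc}
\end{equation}
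For a chain $\fa_+=\fk\oplus\fk'$, where $\fk$ acts on the $v$'s and $\fk'$ on
the $w$'s. By eq.~(\ref{adj}), $\fk$ is spanned by the $H_j,Z_j$ with $j$ odd
and by one fermionic element $y_k$ in each degree $2k+1$. The $Z_j$ are
central, the $H_j$ commute, and we can normalize the $y_k$ so that
\begin{equation}
[H_1,y_k]=y_{k+1},\qquad 0\neq[y_k,y_k]\in\mathbb CZ_{2k+1}.
\label{k}
\end{equation}
The derived algebra of $\fk$ is spanned by the $Z_j$ and the $y_k$ with
$k\geq1$.

With one fork, the operators on the $w$'s are spanned by the powers of $t$.
With two forks they are spanned by $p'^k$ and $\eta'p'^k$, where
$p'w_{\ell j}=w_{\ell j-\ell}$ and $\eta'w_{\ell j}=(-1)^jw_{\ell j}$. After
replacing $p'$ by $\eta'p'$ if necessary, $p'$ is skew. For odd $\ell$ the
adjoints are then as in eq.~(\ref{adj}). For even $\ell$ the skew operators are
spanned by the odd powers of $p'$.

In the exceptional case set $t=1$. The element $p^2=\sum_{i<j}[f_i,f_j]$ has a
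nonzero component along each of the six bosonic roots, so it is regular
semisimple in $sl(2)^3$. Its bosonic centralizer is a Cartan subalgebra lying
in degree 2. Hence $\fa_0=0$, and $\fa_1$ is the kernel of
$\ad p:\fg_1\to\fh$, spanned by $\sum_ie_i$. Dually $\fa_{-1}$ is spanned by
$p$. Only one pair of opposite fermionic roots of this Cartan subalgebra
therefore vanishes on $p^2$, and the centralizer is $gl(1|1)\oplus\mathbb C$.
Both $\sum_i e_i$ and $p$ have nonzero square, so the first summand gives again
an algebra $\fk$ as in eq.~(\ref{k}).

Altogether $\fk'=0$ except in the following cases, where $j$ runs over the
positive odd integers:
\begin{equation}
\begin{array}{ll}
\mbox{one fork, $\ell$ odd:}&\mbox{abelian, one generator in each degree $2\ell j$;}\\
\mbox{two forks, $\ell$ even:}&\mbox{abelian, one generator in each degree $\ell j$;}\\
\mbox{two forks, $\ell$ odd:}&\mbox{a copy of $\fk$ with degrees multiplied by $\ell$;}\\
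\mbox{exceptional:}&\mbox{abelian, one generator in each degree $2j$.}
\end{array}
\label{kp}
\end{equation}

In all cases $\ad p^2$ is diagonalizable at $t=1$. Its image $\fm=\fa^\perp$
therefore meets $\fa$ trivially, and
\begin{equation}
\fg=\fa\oplus\fm,\qquad \fa_0=0,\qquad
(\ad p)^k:\fg_k\to\fh\ \mbox{ is onto with kernel }\fa_k .
\label{dec}
\end{equation}
The last statement holds because $\ad p$ preserves $\fa$ and is invertible on
$\fm$. For a cycle, our definition of $\fg_0$ serves precisely to remove $1$
and $\eta$ from $\fa_0$.

As usual for loop realizations \cite{class}, the $e_i$ generate the subalgebra
$\fn'$ of supertraceless elements of $\fn$.\footnote{Here is a direct argument
for cycles and chains. If $x\in\fg_{-m}$, $m\ge2$, is orthogonal to
$[\fg_1,\fg_{m-1}]$, then $[\fg_1,x]=0$. Since $\eta p^{-1}\in\fg_1$ squares to
$-p^{-2}$, this gives $x\in\fa$. The space of such $x$ is $\fh$-stable and
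$[\fh,\fa]\subset\fm$, so $x$ has weight zero. The same applies to $[f_i,x]$,
which must then vanish. The description of $\fa$ now shows that $x$ is a
multiple of a power of $t$. Hence $[\fg_1,\fg_{m-1}]$ is the supertraceless
part of $\fg_m$. Here $\fg_{m-1}$ can be replaced by its supertraceless part,
because no $e_i$ commutes with all supertraceless diagonal elements of degree
$2\ell k$. Now use induction on $m$.}
In particular $\fm_+\subset\fn'$. Put $\fa'=\fa_+\cap\fn'$. Then
$[\fa',\fa']=[\fa_+,\fa_+]$. Indeed $H_1$ and all fermionic elements are
supertraceless, and the analogue of $H_1$ in a second copy of $\fk$ becomes so
after adding a multiple of $H_\ell$. The supertrace is nonzero on $\fa_{2s}$
exactly when $s$ is a multiple of $\ell$, which for a chain must also be an odd
number. Eqs.~(\ref{cyc})--(\ref{kp}) now give
\begin{equation}
\dim\big(\fa'/[\fa',\fa']\big)_{2s}=N_s .
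\label{count}
\end{equation}

We also need an involution $\tau$ of $\fg$ preserving the degree, the form and
$p$. It permutes the $\alpha_i$ and acts on everything constructed below, and
we call its eigenvalue the sign. For a cycle we take $\tau x=-x^*$, so that
$H_j$ and $Z_j$ have sign $(-1)^{j+1}$. For two forks we conjugate by the
operator equal to $1$ on the $v$'s and to $\eta'$ on the $w$'s. Then $\fk$ has
sign $+$, and the part of $\fk'$ of degree $\ell j$ has sign $(-1)^j$. In the
other cases $\tau=1$. Let $H^q(\fa_+)_{m,\sigma}$ be the part of degree $m$ and
sign $\sigma$ of the Lie superalgebra cohomology; $H^1(\fa_+)$ is dual to
$\fa_+/[\fa_+,\fa_+]$. We claim that, except for $m=2$ in a cycle,
\begin{equation}
H^1(\fa_+)_{m,\sigma}\neq0\quad\Longrightarrow\quad
H^2(\fa_+)_{m,\sigma}=0\quad\mbox{and}\quad H^1(\fa_+)_{m+2,\sigma}=0 .
\label{van}
\end{equation}

The statement about $H^1$ is read off from eqs.~(\ref{cyc})--(\ref{kp}), and in
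degree $m=1$ there are no 2-cochains. For a cycle it remains to consider a
2-cocycle $b$ of degree $2s\geq4$ and sign $(-1)^{s+1}$. Because of its sign it
vanishes on pairs of bosonic elements. The cocycle condition then makes it an
$H_j$-invariant symmetric form on the $y_k^\pm$. By $H_1$-invariance
$b(y_k^+,y_l^-)$ is constant on $k+l=s-1$, so this part of $b$ is a coboundary.
Also $b(y^\pm_k,y^\pm_l)=(-1)^kb_\pm$. The constants $b_\pm$ vanish, by
symmetry if $s=2$ and by $H_2$-invariance if $s>2$.

Similarly, a 2-cocycle of $\fk$ of degree $4k+2$ vanishes on bosonic pairs,
whose degrees are multiples of 4. By $H_1$-invariance it is determined by
$b(y_k,y_k)$, so it is a coboundary by eq.~(\ref{k}). Now use
\begin{equation}
H^2(\fa_+)=H^2(\fk)\oplus\big(H^1(\fk)\otimes H^1(\fk')\big)\oplus H^2(\fk').
\end{equation}
For $\sigma=+$ and $m>1$ we have $m\equiv2$ mod 4. The first summand vanishes
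in such degrees, and so does the third if $\fk'$ is a copy of $\fk$. All
remaining classes of sign $+$ have degree $0$ or $3$ mod $4$. For $\sigma=-$
and $\ell$ even we have $m\equiv\ell$ mod $2\ell$. Only the middle summand
could contribute, and it does not, since $H^1(\fk)$ has no class of degree
divisible by $2\ell$. For $\sigma=-$ and $\ell$ odd we have $m=\ell$, while
every 2-cochain of sign $-$ has larger degree. This proves eq.~(\ref{van}).

We now turn to the classical charges. Introduce superfields
$A=\sum_{k\ge0}A_k$ and $c=\sum_{k\ge1}c_k$, with $A_k$ and $c_k$ valued in
$\fg_k$. Both are odd: each component has the parity opposite to that of the
generator it multiplies. Their ghost numbers are $0$ and $1$, and
$\Delta(A_k)=(k+1)/2$, $\Delta(c_k)=k/2$. Let $\C_0$ be the algebra of
polynomials in their components and $D$-derivatives. The BRST operator for the
$\fn$-valued gauge transformations of $D+p+A$ is the odd derivation
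\begin{equation}
dA=-Dc-[c,p+A],\qquad dc=-\tfrac12[c,c],\qquad dD=-Dd .
\label{d}
\end{equation}
It preserves $\Delta$, and $d^2=0$ by the Jacobi identity. The subspaces of
fixed $\Delta$ are finite-dimensional.

We will use a standard criterion. Consider a $\Delta$-preserving morphism of
differential algebras which are free supercommutative algebras on generators of
positive $\Delta$. If it induces an isomorphism on the cohomology of the
linearized complexes (generators modulo products), then it induces one on the
full cohomology. Indeed, the filtration by the number of factors is finite at
fixed $\Delta$, and cohomology commutes with symmetric powers.

Since $dA_k=-Dc_k+\dots$, we may take as free generators of $\C_0$ the pairs
$D^jA_k$, $D^jdA_k$ with $k\ge1$, together with the $D^jA_0$ and the
undifferentiated $c_k$. By the criterion, setting the pairs to zero does not
change the cohomology. Writing $A_0=-D\Phi$, we have in the quotient
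\begin{equation}
Dc=-[c,p-D\Phi]_+,\qquad d\,D\Phi=[c_1,p],\qquad dc=-\tfrac12[c,c].
\label{red}
\end{equation}
The quotient is thus the Chevalley--Eilenberg complex of an action of $\fn$ on
$\F$ by derivations. Setting $c=\sum_iV_ie_i$ shows that $e_i$ acts as the
classical operator $V_i^{-1}Q_i$. The linearized differential is
$d\,D^k\Phi=\pm(\ad p)^kc_k$.

Let $\fu$ be a positively graded superalgebra, with finite-dimensional pieces,
which acts on $\F$ through a graded homomorphism to $\fn$ whose image contains
$\fm_+$. Let $\fu_\fa$ be the preimage of $\fa_+$. By eq.~(\ref{dec}) and the
criterion, setting $\Phi=0$ and restricting cochains to $\fu_\fa$ gives
\begin{equation}
H^q(\fu,\F)\simeq H^q(\fu_\fa),\qquad\mbox{in particular}\qquad
H^q(\C_0)\simeq H^q(\fa_+).
\label{coh}
\end{equation}
Here $\Delta=s$ on the left corresponds to degree $2s$ on the right.

Now let $P$ solve eq.~(\ref{cons}) at $\hbar=0$. Let $\ff$ be the free Lie
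superalgebra on the $e_i$ and $\fr$ the kernel of $\ff\to\fn$. The algebra
$\ff$ is the positive part of the superalgebra defined by $[\fh,\fh]=0$ and the
brackets (\ref{chev}) alone (the proof of Theorem 1.2 of Ref.~\cite{kac}
applies). That superalgebra maps to $\fg$, so $[p,\fr]\subset\fr$. The
invariant form was not used in deriving eq.~(\ref{red}), which therefore holds
for $\ff$ too. Since $\ff$ is free, the $X_i$ extend uniquely to a 1-cocycle
$X:\ff\to\F$. The cocycles $\pa X$ and $dP$ agree on the $e_i$, so they are
equal, and $\pa X$ vanishes on $\fr$.

Let $k$ be the lowest degree, if there is one, in which $X$ is nonzero on
$\fr$, and let $R\in\fr_k$ have weight $\gamma$. In the first of
eqs.~(\ref{red}) the term containing $p$ only involves the values of a cochain
on $[p,R]\in\fr_{k-1}$. Applying that equation twice we get
\begin{equation}
0=(\pa X)(R)=(\pa+\gamma\cdot\pa\Phi)\,X(R).
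\end{equation}
For $\gamma\ne0$ the terms with the largest number of fields show that
$X(R)=0$. For $\gamma=0$, $X(R)$ is a constant, which can be nonzero only if
$k=2s$. In degrees above $2s$ the cochain $X$ vanishes because of the grading
by $\Delta$. Hence $X$ vanishes on $[\ff,\fr]$ and on all elements of $\fr$ of
nonzero weight.

Let $\tilde\fn$ be the quotient of $\ff$ by the ideal which these elements
span. It is an extension of $\fn'$ by a central subspace $\fz$ of weight zero,
and $X$ is a cocycle of $\tilde\fn$. Let $\tilde\fa\subset\tilde\fn$ be the
preimage of $\fa_+$. By eq.~(\ref{coh}) we obtain a linear map
\begin{equation}
\{\mbox{classical charges of spin }s\}\longrightarrow
\big(\tilde\fa/[\tilde\fa,\tilde\fa]\big)_{2s}^* ,\qquad P\mapsto [X].
\label{inj}
\end{equation}
It is well defined, since $\pa$ is injective on $\F_i$ and $P=\pa Y$ gives
$X=dY$. It is injective: if $X=dY$, then $P-\pa Y$ lies in
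$H^0(\tilde\fn,\F)=\mathbb C$ and has positive $\Delta$, so it vanishes.

To identify the right-hand side of eq.~(\ref{inj}) we show that
\begin{equation}
\fz\subset[\tilde\fa,\tilde\fa].
\label{z}
\end{equation}
Elements of $\fn'$ of nonzero weight lift uniquely to weight vectors of
$\tilde\fn$. The weight-zero part of $\tilde\fn_m$ is therefore spanned by the
$z_i=[e_i,x_i]$, where $x_i$ spans the subspace of weight $-\alpha_i$ in
$\fg_{m-1}$. The weights of the matrix units show that this subspace has
dimension at most one, and that it is nonzero only in the following four cases.

(a) $m=2\ell k$, and for a chain $\ell k$ is even. Here $x_i=f_it^k$. If
$\sum_i\lambda_iz_i\in\fz$, then $x=\sum_i\lambda_ie_i$ obeys $[x,p]=0$, so it
lies in $\fa_1$. Moreover $\sum_i\lambda_iz_i=[x,pt^k]$ in $\tilde\fn$, because
the cross terms have nonzero weight and vanish in $\fg$. This element belongs
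to $[\tilde\fa,\tilde\fa]$.

(b) A chain with $m=2\ell k$ and $\ell k$ odd. The weight-zero elements of
$\fg_m$ are $t^k$ times self-adjoint diagonal operators, which are given by one
scalar for each of the degrees $0,\dots,\ell$. The supertraceless ones form a
space of dimension $\ell$. The number of $z_i$ is $\ell$ plus the number of
forks, so $\fz_m=0$ if one $z_i$ can be eliminated at each fork. Take the fork
at $0$; the other is treated in the same way. Let $e_\pm$ and $e_\gamma$ have
the roots $\epsilon_1\pm\epsilon_0$ and $\epsilon_2-\epsilon_1$, and put
$u_\pm=[e_\gamma,e_\pm]$. Since $p^{-4}$ is self-adjoint, the weight
$2\epsilon_2$ does not occur in $\fg_4$, and $[u_+,u_-]=0$. Since $p^{4-m}$ is
skew, its component $y$ of weight $-2\epsilon_2$ lies in $\fg_{m-4}$. Now
expand the outer $u_\pm$ in
\[
[u_+,[u_-,y]]=[u_-,[u_+,y]] .
\]
As $[e_\gamma,[u_-,y]]$ is a nonzero multiple of $x_+$, this expresses $z_+$
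through $z_-$ and $z_\gamma$.

(c) A chain without forks and $m\equiv\ell$ mod $2\ell$. Only the two end
generators $e,e'$ contribute, with $z=[e,x]$ and $z'=[e',x']$. The weight-zero
part of $\fn'_m$ is one-dimensional, so $\fz_m=0$ if $z\in\mathbb Cz'$. For
$m=2$ both are multiples of $[e,e']$. For $m>2$ we have $x=[e',y]$, where $y$
is a multiple of the skew part of the matrix unit $v_1\mapsto v_{m-1}$. Then
\[
z=[[e,e'],y]-[e',[e,y]] ,
\]
and the last term is a multiple of $z'$. For $\ell\ge3$ the first term vanishes
because $[e,e']\in\fz$. For $\ell=2$ the element $y$ can be taken in the
subalgebra generated by $[e,e]$ and $[e',e']$, whose image is the positive part
of the $sl(2)$ loop algebra acting on the odd $v_k$. The brackets of these two
generators with $[e,e']$ have nonzero weight and vanish in $\fg$. So the first
term is again zero.

(d) The cycle with $\ell=2$ and $m=4k+2$, where $\alpha_{i+2}=-\alpha_i$ and
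$x_i=e_{i+2}t^k$. The element $[e_i,e_{i+2}]$ is central. For $k>0$ we commute
it with $ht^k$, where $h$ is diagonal and supertraceless and
$\alpha_i\cdot h\neq0$, and find $z_i=z_{i+2}$. For $k=0$ this equality is
immediate. The element $x=e_i+e_{i+2}$ lies in $\fa_1$, and
$2z_i=[x,xt^k]\in[\tilde\fa,\tilde\fa]$.

This proves eq.~(\ref{z}), so that
$\tilde\fa/[\tilde\fa,\tilde\fa]=\fa'/[\fa',\fa']$. By eqs.~(\ref{count}) and
(\ref{inj}) there are at most $N_s$ independent classical charges of spin $s$.
Their signs must occur in $(\fa'/[\fa',\fa'])_{2s}$.

We come to the quantum theory. Let $x(Z)$, $y(Z)$ be even $\fg$-valued test
functions, with coefficients in an auxiliary Grassmann algebra. We extend their
bracket by the central term $K\oint dZ\,(Dx,y)$ and define
\begin{equation}
\Lambda(x)=\oint dZ\,(p+A,x),\qquad \Lambda(K)=1 .
\end{equation}
Write $x=x_++x_-$, where $x_-$ has degree $\le0$ and includes the central part.
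With an odd constant $\varepsilon$ put $\delta=\varepsilon d$ and
$\xi=\varepsilon c$. Then eq.~(\ref{d}) reads
\begin{equation}
\delta\Lambda(x)=\Lambda([\xi,x]),\qquad \delta c=-\tfrac12[\xi,c].
\label{delta}
\end{equation}
Let $\{\ ,\ \}$ denote the operator commutator divided by $\hbar$. We quantize
by requiring that the components of $c$ supercommute and that, for $x,y$ of
degree $\le0$,
\begin{equation}
\{\Lambda(x),\Lambda(y)\}=\Lambda([x,y]),\qquad
\{\Lambda(x),c\}=[c,x]_+ .
\label{comm}
\end{equation}
These are the relations of the semidirect product of a current algebra with one
of its modules, so the Jacobi identities hold. Each commutator of components is
a finite sum. The normal ordered polynomials in $A$, $c$ and their derivatives
form the associated vertex superalgebra $\C$ \cite{VA}. By the
Poincar\'e--Birkhoff--Witt theorem $\C$ is free over $\mathbb C[\hbar]$, of
finite rank at each $\Delta$, and $\C/\hbar\C=\C_0$.

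The essential point is that $d$ acquires no quantum corrections. By
eq.~(\ref{comm}) the graded commutator of $A(z_1,\theta_1)$ with
$c(z_2,\theta_2)$ is proportional to $(\theta_1-\theta_2)\,\delta(z_1-z_2)$.
It vanishes identically at $\theta_1=\theta_2$. Hence a product of any number
of $c$'s and at most one $A$, all at the same $\theta$, is regular when the
points $z$ coincide and needs no normal ordering. Its commutator with
$\Lambda(x)$ or $c$ can be computed by the Leibniz rule at separated points,
and consists of products of the same type. No double contraction can occur.

All products in eq.~(\ref{delta}) are of this type. We therefore have exactly
\begin{equation}
\{\Lambda(x),\delta\Lambda(y)\}=\Lambda([x,[\xi,y]_-])+\Lambda([[\xi,x]_+,y]).
\end{equation}
Antisymmetrizing in $x$ and $y$, and making the analogous computation for $c$,
we find
\begin{align}
\{\delta\Lambda(x),\Lambda(y)\}+\{\Lambda(x),\delta\Lambda(y)\}
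&=\Lambda([[\xi,x],y]+[x,[\xi,y]])=\delta\Lambda([x,y]),\nonumber\\
\{\delta\Lambda(x),c\}+\{\Lambda(x),\delta c\}
&=[c,[\xi,x]_-]_++[c,[\xi,x]_+]=[\delta c,x]_+ .
\end{align}
Thus $\delta$ respects the defining relations. By the universal property of
$\C$, the operator $d$ extends to an odd derivation of $\C$ anticommuting with
$D$. The classical proof of $d^2A=d^2c=0$ involves only regular products, so it
remains valid. Since $d^2$ is a derivation, it vanishes on all of $\C$.

Next we return to free fields. Regard $\F\oplus\bigoplus_i\F_i$ as a vertex
superalgebra in which the product of two exponentials is set to zero. Then
$Q=\sum_iQ_i$ is a derivation of it. Define
\begin{equation}
\mu(A)=-D\Phi,\qquad \mu(c)=\sum_iV_ie_i .
\end{equation}
These fields obey eq.~(\ref{comm}). If $x$ or $y$ has negative degree, both
sides are sent to zero. For $\fh$-valued test functions the relations follow
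from $\{\mu\Lambda(x),\Phi\}=-x$, which is eq.~(\ref{prop}). So $\mu$ is a
homomorphism commuting with $D$. The identity $DV_i=\alpha_i\cdot D\Phi\,V_i$
gives $\mu(dA)=-\sum_i\alpha_iV_i=Q\mu(A)$, and $\mu(dc)=0=Q\mu(c)$. Therefore
\begin{equation}
\mu\,d=Q\,\mu .
\label{chain}
\end{equation}

We can now construct the currents. Take a linear form of definite sign $\sigma$
on $(\fa'/[\fa',\fa'])_{2s}$. Since $[\fa',\fa']=[\fa_+,\fa_+]$, it extends to
a class in $H^1(\fa_+)_{2s,\sigma}$. By eq.~(\ref{coh}) this class is
represented by a cocycle $\omega_0\in\C_0$ with ghost number one, $\Delta=s$
and sign $\sigma$. We solve
\begin{equation}
d\omega=0,\qquad \omega=\omega_0+\hbar\omega_1+\dots,\qquad\qquad
d\Pi=\pa\omega,\qquad \Pi=\Pi_0+\hbar\Pi_1+\dots
\label{desc}
\end{equation}
order by order. The obstructions to the first equation lie in
$H^2(\fa_+)_{2s,\sigma}$, and those to the second in
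$H^1(\fa_+)_{2s+2,\sigma}$. Both spaces vanish by eq.~(\ref{van}). By
eq.~(\ref{chain}), $P=\mu(\Pi)$ satisfies
\begin{equation}
QP=\pa\mu(\omega),
\end{equation}
which is eq.~(\ref{cons}) to all orders in $\hbar$.

At $\hbar=0$ the cocycle $X$ attached to $P$ agrees with $\omega_0$ on the
$e_i$, hence on all of $\tilde\fn$. The map (\ref{inj}) thus sends the
classical limit of $P$ to the linear form we started from. We have obtained
$N_s$ formal solutions with independent classical limits. In the one case
excluded from eq.~(\ref{van}), $s=1$ for a cycle, we have $N_1=1$ and the
solution is the momentum, with density $D(D\Phi\cdot\pa\Phi)$.

It remains to pass from power series to actual values of the coupling. The
operator $\pa$ does not depend on $\hbar$. So at fixed $s$ and fixed sign,
eq.~(\ref{cons}) asks for the kernel of a finite matrix $M(\hbar)$ with
polynomial entries, which represents
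$Q:\F/\pa\F\to\bigoplus_i\F_i/\pa\F_i$. Summing over the signs, the formal
solutions show that the generic dimension of the kernel is at least $N_s$. The
generic dimension cannot exceed the dimension at $\hbar=0$, which is at most
$N_s$. Hence both equal $N_s$.

The Smith normal form of $M$ over $\mathbb C[\hbar]$ now provides $N_s$
polynomial null vectors of definite sign which are independent at every
$\hbar$. They span the kernel except at the zeros of the nonzero invariant
factors. If the fields are expanded in a basis of roots, $M$ has coefficients
in $\mathbb Q$ or $\mathbb Q(\alpha)$, so these zeros are algebraic over that
field. This proves (i) and (ii).

For (iii), take two of these charges, with spins $s,s'$ and signs
$\sigma,\sigma'$, where $s$ is an integer. Since $Q$ is a derivation, their
commutator is a conserved charge, polynomial in $\hbar$, of spin $s+s'$ and
sign $\sigma\sigma'$. The pairs (spin, sign) that can occur are the following:
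\begin{itemize}
\item for a cycle, $(\frac12,\pm)$ and $(j,(-1)^{j+1})$ with $j$ an integer;
\item in all other cases, $(\frac12,+)$ and $(j,+)$ with $j$ odd;
\item in addition, for two forks, $(\ell j/2,-)$ with $j$ odd if $\ell$ is
even, and $(\ell/2,-)$ if $\ell$ is odd.
\end{itemize}
In no case does $(s+s',\sigma\sigma')$ belong to the list. The commutator
therefore vanishes at generic $\hbar$, and hence identically.

For the same reason, if $P$ has integer spin, the conserved density $DP$ is
trivial: $DP=\pa J$. As $D$ is injective on the fields of positive $\Delta$ in
$\F$ and on $\F_i$, it follows that $P=DJ$ and $Q_iJ=-D(X_iV_i)$. So $J$ is a
conserved supercurrent, and the proof is complete.

The table can be compared with the explicit calculations. For $B^{(1)}(1,1)$ it
has no entry at $s=\frac32$ or $s=2$ and one entry at $s=3$, as found in
Ref.~\cite{PZ}. By (ii) the current given there is, up to normalization and
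total derivatives, the member $J^{(3)}$ of our family. For
$D^{(1)}(2,1;\alpha)$ the table gives two charges at $s=1$ and two at $s=3$, as
found in Ref.~\cite{EM}.

To summarize, we have classified the local conserved charges of the
supersymmetric affine Toda theories, classically and at generic coupling, and
shown that none of them is lost at any value of $\beta$. The spin-3 current of
the $B^{(1)}(1,1)$ model belongs to an infinite family
$J^{(1)},J^{(3)},J^{(5)},\dots$ with commuting charges, and the same is true
for every $B^{(1)}(n,n)$. At generic coupling the only fermionic local charges
are the supersymmetries and one charge of spin $n+\frac12$ in the
$A^{(2)}(2n+1,2n+1)$ theory.

Finally we mention what the argument leaves open. Each current is determined by
a finite linear system, but we have no closed formula for general $s$. We have
also not located the special couplings at which additional charges may appear.
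They would be natural places to look for the unitary restrictions of these
models discussed in Ref.~\cite{PZ}.

\end{document}
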